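# One inner product determines the detection threshold for log-concave alternatives on high-dimensional hyperspheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Pham measure the departure of a law on $\mathbb S^{p-1}$ from uniformity by the Kolmogorov distance $d$ between the laws of a single inner product. They showed that $d\asymp1/n$ is the minimax threshold in three parametric models, and conjectured that this holds much more widely. We prove it for a nonparametric class: the directions of log-concave vectors with bounded covariance. No smoothness, symmetry, independence of coordinates or density is assumed. For each such alternative and $p^\varepsilon\le n\le p^{1-\varepsilon}$, the whole Gram matrix of the sample is within $O(nd+1/p)$ of its null law in total variation. Hence one simple test is rate-optimal at every member of the class. The upper exponent is optimal, since the statement fails when $p\ll n\ll p^2$. In particular, no invariant test can distinguish a symmetric isotropic convex body from a ball using $p^{1-\varepsilon}$ sampled directions.

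## 1 Introduction

Let $X_1,\dots,X_n$ be independent with law $\mu$ on $\mathbb S^{p-1}$, and let $\mu_0$ be the uniform law. We study the problem
$$H_0:\mu=\mu_0\qquad\text{against}\qquad H_1:\mu\ne\mu_0$$
when $p$ is large. Jiang and Pham [JP] introduced the distance
$$d=d(\mu,\mu_0)=\sup_t\big|\mathbb P_\mu(X_1^\top X_2\le t)-\mathbb P_{\mu_0}(X_1^\top X_2\le t)\big|$$
and the test $\phi_n$ that rejects when its empirical version is large. Their Theorems 1 and 2 show that $\phi_n$ has the prescribed asymptotic level, and that its power tends to one whenever $nd\to\infty$.

They also found that no test has a better rate in the Fisher–von Mises–Langevin (FvML), Watson and low-dimensional models. They conjectured, informally, that the same is true far beyond these examples [JP, Sections 3.3 and 8].

A strong form of the conjecture concerns one alternative at a time. Suppose that $\mu$ is known up to a rotation, and put
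$$\mathcal R_n(\mu)=\inf_\phi\Big\{\mathbb P_{\mu_0}(\phi=1)+\sup_{O\in SO(p)}\mathbb P_{O\mu}(\phi=0)\Big\}.$$
Does $nd\to0$ force $\mathcal R_n(\mu)\to1$? A positive answer gives the minimax lower bound in every rotation-invariant model containing $\mu$. The difficulty is that $d$ describes one inner product, while a test may use all $\binom n2$ of them jointly.

### 1.1 Related literature

Matching lower bounds have been obtained from explicit likelihoods, for rotationally symmetric models in [CPV1, CPV2] and for the three models above in [JP]. The threshold of the packing test is determined in [P].

The question also concerns universality of Gram matrices. A Gaussian Gram matrix is close in total variation to a Gaussian symmetric matrix exactly when $p\gg n^3$ [BDER, JL]. Bubeck and Ganguly [BG] extend this to i.i.d. log-concave entries when $p\gg n^3\log^2p$. See [M] for a dependent model in another metric, and [JLV] for a single inner product of log-concave vectors. Beyond $n=p^{1/3}$, comparison with independent Gaussian entries is no longer available.

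Several of our tools have precedents:

- Conditioning on a Gaussian observation is Eldan's localization [E].
- Conditional moments given a few projections are studied in [HL].
- The tilt coefficients in Lemma 2 appear in [BKL].
- Posterior analysis with Fourier and harmonic truncation is used for random geometric graphs in [DMSWX].
- Section 7 contains a low-degree likelihood calculation in the sense of [KWB]. See [H+] for other rigorous consequences of such calculations.

### 1.2 Our contribution

- **A lower bound at each alternative.** Theorem 1 proves the conjecture for log-concave alternatives with bounded covariance when $p^\varepsilon\le n\le p^{1-\varepsilon}$.
- **An explicit threshold.** Theorem 2 computes $d$, up to constants and $O(1/p)$, from three moment tensors. Corollary 2 deduces total variation universality for $n$ nearly as large as $p$.
- **The range of validity.** Proposition 1 shows that the conjecture fails for $p\ll n\ll p^2$, and fails for general alternatives.

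Section 2 states the results, Section 3 discusses their sharpness and the method, and Section 4 contains remarks. The proofs occupy Sections 5–7 and the Appendix.

## 2 Asymptotic results for the distance $d$

### 2.1 Notation and preliminaries

We write $|\cdot|$ for the Euclidean norm of vectors and tensors. For $K\ge1$, let $\mathcal M_K$ be the class of laws of $Z/|Z|$, where $Z\not\equiv0$ is log-concave in $\mathbb R^p$ and
$$\|\operatorname{Cov}Z\|_{\rm op}\le K\,\mathbb E|Z|^2/p.$$
The mean is arbitrary, and $Z$ may be supported on an affine subspace. Subject to this bound, the class contains projected normal laws and the directions of uniform points in convex bodies. It also contains the uniform laws on great subspheres spanning at least $p/K$ dimensions.

Put $P=\mu^{\otimes n}$, $Q=\mu_0^{\otimes n}$ and $\bar P=\int(O\mu)^{\otimes n}dO$, with Haar measure on $SO(p)$. Then $\mathcal R_n(\mu)\ge1-d_{\rm TV}(\bar P,Q)$. For $n<p$ the Gram matrix is a maximal invariant, so $d_{\rm TV}(\bar P,Q)$ is the distance between its laws under $P$ and $Q$.

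Let $T_{ij}=\sqrt p\,X_i^\top X_j$, and let $H_j$ be the orthonormal polynomials of the null law of $T_{12}$. Set $a_j=\mathbb E_\mu H_j(T_{12})\ge0$. If $B^\circ$ denotes the traceless part of a symmetric tensor $B$, then for fixed $j$
$$a_j\asymp p^{j/2}\big|(\mathbb EX_1^{\otimes j})^\circ\big|^2.\tag{1}$$
Thus $a_1$ and $a_2$ are the signals of the Rayleigh and Bingham tests.

### 2.2 An information lower bound at each alternative

**Theorem 1.** *Fix $K\ge1$ and $0<\varepsilon\le1/6$. There is $C=C(K,\varepsilon)$ such that, for all $\mu\in\mathcal M_K$ and $p^\varepsilon\le n\le p^{1-\varepsilon}$,*
$$d_{\rm TV}(\bar P,Q)\le C\big(n\,d(\mu,\mu_0)+p^{-1}\big).$$

Combining this with the consistency theorem of [JP] gives the following.

**Corollary 1.** *Let $p\to\infty$, $p^\varepsilon\le n\le p^{1-\varepsilon}$ and $\mu_n\in\mathcal M_K$. If $nd(\mu_n,\mu_0)\to0$, then $\mathcal R_n(\mu_n)\to1$. If $nd(\mu_n,\mu_0)\to\infty$, then $\phi_n$ is consistent against all rotations of $\mu_n$.*

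So knowing the exact shape of the alternative does not improve on the rate of $\phi_n$.

### 2.3 The threshold in terms of moments

**Theorem 2.** *If $\mu\in\mathcal M_K$ and $\min\{d,a_1+a_2\}\le p^{-\varepsilon}$, then*
$$d+p^{-1}\asymp a_1+a_2+a_3+p^{-1},$$
*with constants depending only on $K$ and $\varepsilon$.*

**Corollary 2.** *Let $Z$ be log-concave with $Z\overset d=-Z$ and identity covariance. For $p^\varepsilon\le n\le p^{1-\varepsilon}$, the Gram matrix of $n$ independent copies of $Z/|Z|$ is within $C(\varepsilon)n/p$ of its null law in total variation.*

## 3 Discussion of the assumptions and the method

**Proposition 1.** *In each of the following settings there are alternatives with $nd\to0$ and $\mathcal R_n\to0$:*

1. *$p\ll n\ll p^2$, with alternatives in $\mathcal M_1$;*
2. *$n\to\infty$ and arbitrary $p\ge2$, with unrestricted alternatives.*

The proof of Theorem 1 has two parts. First, the correlation of an invariant statistic with any single observation is carried by a U-statistic of bounded order. The reason is that the posterior of one observation, given its rounded inner products with the others, is a mild reweighting of a log-concave law. Any $m$ further inner products then have a joint effect of order about $b^m$, where
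$$b=\max\{p^{-1/2},n^{-1}\},\qquad nb^2\le p^{-\varepsilon},\qquad b\le p^{-\varepsilon}.$$
Second, the density of a bounded number of inner products is almost a polynomial multiple of the null density. Hypercontractivity bounds this polynomial in terms of $d$.

## 4 Conclusions and remarks

For log-concave alternatives with bounded covariance, $d$ gives the minimax threshold up to $n=p^{1-\varepsilon}$ and can fail to give it once $n\gg p$. We leave three questions open.

1. We do not treat $n<p^\varepsilon$ or the window $p^{1-\varepsilon}<n\lesssim p$.
2. The covariance bound excludes diverging spikes, such as the critical Watson alternatives of [JP] when $p\gg n$.
3. We determine the rate, but not the exact power envelope at $d\asymp1/n$.

## 5 Proofs

### 5.1 Technical preparation

We may assume that $p$ is large. The letter $C$ denotes a constant and $L$ a power $(\log p)^C$. Both may change between occurrences, and they depend only on $K$, $\varepsilon$ and parameters declared fixed.

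A quantity is *negligible*, written $O(p^{-\infty})$, if it is $O(p^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We put $\omega=e^{-\log^2p}$, and $G$ is always an independent standard Gaussian vector.

We use the following known results.

- **(F1)** A log-concave vector $Z$ has Poincaré constant at most $C\|\operatorname{Cov}Z\|_{\rm op}$. This is the Kannan–Lovász–Simonovits theorem [BKL, Theorem 1.1].
- **(F2)** Poincaré constant $\varpi$ implies $\|g-\mathbb Eg\|_q\le Cq\sqrt\varpi\|\nabla g\|_q$ for $q\ge2$, and exponential concentration of Lipschitz functions. A $t$-strongly log-concave law has $\varpi\le1/t$, and its 1-Lipschitz functions are subgaussian with variance proxy $1/t$ [BGL].
- **(F3)** An isotropic log-concave density on $\mathbb R^r$ is at most $C^r$ [KL]. Translation by $v$ changes it by at most $Cr|v|$ in $L^1$ [K, Section 5].
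- **(F4)** Products of spheres and $SO(p)$ satisfy the Bakry–Émery logarithmic Sobolev and hypercontractive inequalities [BGL].

Let $w(z)=\sqrt p\,z/\max(|z|,\sqrt p/2)$, a 2-Lipschitz map, and put $W=w(Z)$. The next two lemmas are proved in the Appendix.

**Lemma 1.** *Suppose $\min\{d,a_1+a_2\}\le2/n$. After changing the law of the Gram matrix by at most $p^{-5}$ in total variation, we may assume the following.*

- **(S1)** *$Z$ has a log-concave density at most $C^p$ and Poincaré constant at most $C$, and $|\mathbb E|Z|-\sqrt p|\le C$.*
- **(S2)** *$|\mathbb EW|^2\le L\sqrt p/n$, $\ |\mathbb EWW^\top-\mathrm{Id}|^2\le Lp/n$, and $|\mathbb EZ|^2\le L\sqrt p\,b$.*
- **(S3)** *The density $f=d\mu/d\mu_0$ satisfies $|\nabla f|+|\Delta f|+|\Delta^2f|\le p^Cf$.*

**Lemma 2.** *Let $V$ in $\mathbb R^p$ have Poincaré constant at most $\varpi$, where $\varpi\ge1$, and let $q\ge2$. Every tensor-valued polynomial $g$ satisfies*
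$$\|g(V)\|_q\le\sum_{i\ge0}(Cq\varpi)^i\,|\mathbb E\nabla^ig(V)|.\tag{2}$$
*For a bounded random variable $u$, define symmetric tensors by*
$$\frac{\mathbb E[ue^{\zeta\cdot V}]}{\mathbb Ee^{\zeta\cdot V}}=\sum_j\langle\beta_j(u),\zeta^{\otimes j}\rangle,\qquad\log\mathbb Ee^{\zeta\cdot V}=\sum_j\langle\kappa_j,\zeta^{\otimes j}\rangle.$$
*Then $|\beta_j(u)|\le(Cq\varpi)^j\|u\|_{q/(q-1)}$, and $|\kappa_j|\le(C\varpi)^j\sqrt p$ for $j\ge2$.*

Propositions 2 and 3 below assume (S1)–(S3). Write $X_i=Z_i/|Z_i|$. For a mesh $\tau=p^{-C}$, define the *label*
$$\lambda(z,z')=\Big\lfloor\frac{\sqrt p\,z^\top z'}{\tau|z||z'|}\Big\rfloor,$$
and let $\Lambda_S$ be the array of labels $\lambda(Z_i,Z_j)$ with $i,j\in S$. We write $\|\cdot\|$ for the $L^2$ norm under the alternative, and $\psi=\sum_S\psi_S$ for the Hoeffding decomposition under $P$.

**Proposition 2.** *Fix $A$, and let $\psi$ be a function of $\Lambda_{[n]}$ with $|\psi|\le p^C$. There are constants $k_0,C'$ and a statistic $\Psi=\sum_{|S|\le k_0}g_S(\Lambda_S)$, with $|g_S|\le p^{C'}$, such that*
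$$\|\Psi\|\le3\|\psi\|+p^{-A},\qquad\sum_i\|(\psi-\Psi)_{\{i\}}\|\le p^{-A}.$$

The Hoeffding components of $\bar f=d\bar P/dQ$ under $Q$ are
$$\bar f_S=\int\prod_{i\in S}(f-1)(Ox_i)\,dO.$$
They vanish when $|S|=1$. Let $f_j$ be the harmonic component of $f$ of degree $j$. Define $\bar f_S^D$ by replacing $f-1$ with $f_1+\dots+f_D$, and put $\delta=d+p^{-2}$.

**Proposition 3.** *Fix $k$ and $A$. For every sufficiently large fixed $D$ and all $|S|\le k$,*
$$\|\bar f_S-\bar f_S^D\|_{L^1(Q)}\le p^{-A},\qquad\|\bar f_S^D\|_{L^2(Q)}^2\le(C\delta)^{|S|},\qquad\delta\asymp\sum_{j=1}^Da_j+p^{-2}.$$

### 5.2 Proof of Theorem 1

We may assume that $n\delta$ is below a small constant, since otherwise the bound is trivial. In particular Lemma 1 applies. Put
$$\ell=\log\bar f-\mathbb E_P\log\bar f,\qquad\mathcal I=p^{-1}\mathbb E_P|\nabla\ell|^2,$$
where the gradient is on the product of spheres. By (S3), $|\ell|+|\nabla\ell|\le p^C$.

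The logarithmic Sobolev and Pinsker inequalities give the first bound below. The Poincaré inequality for $(Z_1,\dots,Z_n)$ gives the second, because $\mathbb E[|Z|^{-2};|Z|<\sqrt p/2]$ is negligible:
$$d_{\rm TV}(\bar P,Q)^2\le\mathcal I,\qquad\|\ell\|^2\le C\mathcal I+O(p^{-\infty}).\tag{3}$$

*Step 1: Reduction to a U-statistic.* Let $\mathcal L=(ph)^{-1}\sum_i(1-e^{h\Delta_i})$. By (S3), we can choose $h=p^{-C}$ so that
$$|1-e^{h\Delta}f/f|\le1,\qquad\mathbb E_P\mathcal L\ell=\mathbb E_Q[\ell\,\mathcal L\bar f]=\mathcal I+O(p^{-2}).$$

By the Powers–Størmer inequality, two samples with the same labels are within distance $n\sqrt\tau$ after a rotation. For a fine enough polynomial mesh, there is therefore a function $\psi$ of the labels with $|\psi-\ell|\le hp^{-2}$. Take $\Psi$ from Proposition 2, with $A$ large. Self-adjointness of the heat semigroup gives
$$|\mathbb E_P\mathcal L(\psi-\Psi)|=\frac1{ph}\Big|\sum_i\mathbb E_P\Big[\Big(1-\frac{e^{h\Delta}f}f\Big)(X_i)\,(\psi-\Psi)_{\{i\}}\Big]\Big|\le p^{-2}.$$
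Hence $\mathcal I=\mathbb E_P\mathcal L\Psi+O(p^{-2})$.

*Step 2: Bounding the U-statistic.* Let $\Psi=\sum_{|S|\le k_0}\Psi^S$ be the Hoeffding decomposition under $Q$. Then $\mathbb E_P\mathcal L\Psi=\sum_{|S|\ge2}\mathbb E_Q[\bar f_S\,\mathcal L\Psi^S]$.

Apply Proposition 3 with $k=2k_0$ and $A$ large, and replace $\bar f_S$ by $\bar f_S^D$. The eigenvalues of $\mathcal L$ on the harmonics occurring in $\bar f_S^D$ are at most $2Dk_0$. By Cauchy–Schwarz,
$$\mathcal I\le C\Big(\sum_{k=2}^{k_0}(n\delta)^k\Big)^{1/2}\|\Psi\|_{L^2(Q)}+Cp^{-2}\le Cn\delta\,\|\Psi\|_{L^2(Q)}+Cp^{-2}.\tag{4}$$

*Step 3: Comparing the two norms.* In the same way,
$$\mathbb E_P\Psi^2-\mathbb E_Q\Psi^2=\sum_{S,S'}\ \sum_{\emptyset\ne U\subseteq S\cup S'}\mathbb E_Q[\bar f_U^D\Psi^S\Psi^{S'}]+O(p^{-4}).$$
A term vanishes unless each index involved lies in at least two of $U,S,S'$. So we may write, with disjoint sets,
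$$U=J\cup J_1\cup J_2,\qquad S=J\cup J_1\cup J_3,\qquad S'=J\cup J_2\cup J_3.$$

If $J=\emptyset$, Cauchy–Schwarz bounds the term by $C\delta^{|U|/2}\|\Psi^S\|_{L^2(Q)}\|\Psi^{S'}\|_{L^2(Q)}$. If $J\ne\emptyset$, the same bound holds with $L$ in place of $C$, up to a negligible error. This is because hypercontractivity gives $|\bar f_U^D|\le L\delta^{|U|/2}$ w.o.p. under $Q$.

Sum over $J_1,J_2$ by Cauchy–Schwarz, at a cost of $n^{(|J_1|+|J_2|)/2}$, and then over $J,J_3$. This gives
$$|\mathbb E_P\Psi^2-\mathbb E_Q\Psi^2|\le\big(C\sqrt{n\delta}+L\sqrt\delta\big)\mathbb E_Q\Psi^2+O(p^{-4}).$$
The factor in parentheses is at most $1/2$. Therefore $\|\Psi\|_{L^2(Q)}\le C\sqrt{\mathcal I}+Cp^{-2}$, by Proposition 2 and (3).

Now (4) yields $\sqrt{\mathcal I}\le C(n\delta+p^{-1})$, and (3) completes the proof. $\square$

### 5.3 Proofs of Theorem 2, Corollary 2 and Proposition 1

**Proof of Theorem 2.** Apply Lemma 1 with $n=\lceil p^\varepsilon\rceil$. This changes $d,a_1,a_2,a_3$ by $O(p^{-3})$. Let $\kappa_i$ be the tensors of Lemma 2 for $W$, and put $s_i=p^{-i/2}|\kappa_i^\circ|^2$. For fixed $i$, Lemma 2 and (S2) give $s_i\le1$, and $s_i\le C/p$ if $i\ge4$.

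Take traceless parts in the moment–cumulant relations, and use (1). Up to negligible errors,
$$a_j\le C\sum_{i=1}^js_i,\qquad s_j\le C\sum_{i=1}^ja_i.$$
Thus $a_j\le C(a_1+a_2+a_3+1/p)$ for each fixed $j$. The last assertion of Proposition 3 finishes the proof. $\square$

**Proof of Corollary 2.** Symmetry gives $a_1=a_3=0$. Let $X=Z/|Z|$, and let $B$ be a symmetric matrix with $|B|=1$. Then
$$\langle B,p\,\mathbb EXX^\top-\mathrm{Id}\rangle=\operatorname{Cov}\big(W^\top BW,\,1-|Z|^2/p\big)+O(p^{-\infty}).$$
By (F1) and $\mathbb EWW^\top\preceq4\,\mathrm{Id}$, the two variances are at most $C$ and $C/p$. Hence $a_2\le Cp^{-2}$. Theorem 2 gives $d\le C/p$, and Theorem 1 applies. $\square$

**Proof of Proposition 1.** For the first setting, let $Z$ have independent coordinates, the first uniform on $[-\sqrt3,\sqrt3]$ and the others standard normal. Then $f\le C$, the odd $a_j$ vanish, and $a_2\le Cp^{-2}$ as above.

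The density of $T_{12}$ relative to its null law is $\sum_ja_jH_j$. Here $a_j=\|f_j\|_2^2/\sqrt{N_j}$, where $N_j$ is the dimension of the harmonics of degree $j$. Thus
$$d\le a_2+\|f\|_2^2/\sqrt{N_4}\le Cp^{-2}.$$
Reject if some cap $\{x:\sqrt p\,v^\top x>2\}$, with $|v|=1$, contains fewer than $1\%$ of the observations. Under the null each cap has mass tending to $\mathbb P(N(0,1)>2)>0.02$. The size therefore tends to zero, by the Vapnik–Chervonenkis inequality and $n\gg p$. Under the alternative one cap has mass tending to zero, so the power tends to one.

For the second setting, mix $\mu_0$ with a point mass of weight $n^{-3/4}$. Then $d\le n^{-3/2}$, while the sample contains a repeated point with probability tending to one. $\square$

## 6 Proof of Proposition 2

### 6.1 An Edgeworth expansion for random projections

We first record a density bound. Let $Y=Z+\sigma G$ with $0<\sigma\le L$, and let $\Lambda$ be a function of $Z$ with at most $e^p$ values. W.o.p. $Y$ lies in a fixed ball of volume at most $L^p$. So w.o.p. the joint density of $(Y,\Lambda)$ at its observed value is at least $L^{-p}$. By (S1) and Bayes' formula we obtain:

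**(D)** W.o.p., the posterior of $Z$ given $Y$, conditioned on any set containing the observed level set of $\Lambda$, has density at most $(L/\sigma)^p$.

Call a law $\nu$ *regular* if it is $L^{-1}$-strongly log-concave, has density at most $L^p$, and satisfies $|\int|z|\,d\nu-\sqrt p|\le L$. Call a random vector $V$ a *probe* if it has density at most $L^p$, Poincaré constant at most $L$, and $|\mathbb EV|^2\le L\sqrt p\,b$. In particular $Z$ is a probe.

Fix $m$, a regular law $\nu$, and a complex function $u$ with $|u|\le1$. Given independent probes $V_1,\dots,V_m$, put $y_j(z)=V_j^\top w(z)/\sqrt p$. Let $\bar y_j$ and $v_j$ be its mean and variance under $\nu$, and let $\gamma_j$ be the $N(\bar y_j,v_j)$ density. Write
$$\nu[ue^{\zeta\cdot y}]=e^{\sum_j(\bar y_j\zeta_j+v_j\zeta_j^2/2)}\,\Phi_u(\zeta),\qquad\Phi_u=B_ue^{c},\qquad B_u(\zeta)=\frac{\nu[ue^{\zeta\cdot y}]}{\nu[e^{\zeta\cdot y}]}.$$
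The Taylor coefficients $B_{u,\alpha}$ and $c_\alpha$ depend only on the probes indexed by the support of $\alpha$. The series $c$ contains only mixed quadratic terms and terms of degree at least three. Put $[u]=\nu|u|+\omega$.

**Lemma 3.** *(a) Let $L'$ be any fixed power of $\log p$. W.o.p., $L^{-1}\le v_j\le L$, and every $\alpha$ with $1\le|\alpha|\le L'$ and support size $s$ satisfies*
$$|B_{u,\alpha}|\le L^{|\alpha|}b^s[u],\qquad|c_\alpha|\le L^{|\alpha|}b^{s-1},\qquad|\Phi_{u,\alpha}|\le Cp^{-\varepsilon|\alpha|/3}[u].$$

*Suppose next that the probes are copies of $Z$.*

*(b) For some $R=(\log p)^C$, $\mathbb E|\nu[ue^{i\xi\cdot y}]|$ is negligible, uniformly in $|\xi|_\infty\ge R$.*

*(c) Fix $A$. For every sufficiently large fixed $D$, w.o.p. all intervals $I_j$ of length at most one satisfy*
$$\nu\Big[u\prod_j\mathbf 1_{I_j}(y_j)\Big]=\sum_{|\alpha|\le D}\Phi_{u,\alpha}\prod_j\int_{I_j}(-1)^{\alpha_j}\gamma_j^{(\alpha_j)}+O(p^{-A}).$$

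**Proof.** *Step 1: Variances.* Gaussians maximize entropy, so a density bounded by $L^p$ has covariance determinant at least $L^{-p}$. The arithmetic–geometric mean inequality gives $\operatorname{tr}(\operatorname{Cov}_\nu(z)\operatorname{Cov}V_j)\ge p/L$.

Since $\nu|z-w(z)|^2\le L$, the same bound holds with $w(z)$ in place of $z$. Thus $\mathbb Ev_j\ge1/L$. Moreover $\sqrt{v_j}$ is an $L/\sqrt p$-Lipschitz function of $V_j$. Hence w.o.p. $L_0^{-1}\le v_j\le L_0$, for a power $L_0$ of $\log p$ that does not depend on $L'$.

*Step 2: Coefficients.* Apply (2) to $V^\top V'$, with $V'$ an independent copy of a probe $V$. This gives
$$|\mathbb EV^{\otimes a}|^2=\mathbb E(V^\top V')^a\le(a^2L\sqrt p)^a.$$
Put $\theta=p^{-1/4}b^{1/2}$ and $q=\log^2p$. Apply (2) again, using the bound on $\mathbb EV$ when $a=1$. For a tensor $B$ contracted in $a\le L'$ of its indices,
$$\|\langle B,(V/\sqrt p)^{\otimes a}\rangle\|_q\le L^a\min(\theta,p^{-a/4})\,|B|.$$

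Use this successively for each probe, with the tensors of Lemma 2 for $w(z)$ under $\nu$. Note that $\|u\|_{q/(q-1)}\le e[u]$. Markov's inequality and a union bound give, w.o.p.,
$$|B_{u,\alpha}|\le L^{|\alpha|}\min(\theta^s,p^{-|\alpha|/4})[u],\qquad|c_\alpha|\le L^{|\alpha|}\sqrt p\,\min(\theta^s,p^{-|\alpha|/4}).$$
We have $\theta\le b$ and $\sqrt p\,\theta^2=b$. The first two bounds in (a) follow, where for $c_\alpha$ with $s=1$ we use $|\alpha|\ge3$.

These estimates also bound $|c_\alpha|$ and $|B_{u,\alpha}|/[u]$ by $(Lp^{-\varepsilon/2})^{|\alpha|}$. Evaluating the majorants of the two truncated series at $\zeta_j=p^{\varepsilon/3}$ proves the third bound.

*Step 3: Low frequencies.* Choose $R=(\log p)^C$ so that $e^{-R^2/(2L_0)}$ is negligible. Subgaussian concentration gives $|\Phi_u(\zeta)|\le e^{L|\zeta|^2}$ on $\mathbb C^m$, w.o.p. Apply Cauchy's estimate on the polydisc of radius $2R$. For $L'$ a large enough power of $\log p$, the terms of degree above $L'$ are negligible on $|\zeta|_\infty\le R$. By (a),
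$$\Phi_u(i\xi)=\sum_{|\alpha|\le D}\Phi_{u,\alpha}(i\xi)^\alpha+O(p^{-\varepsilon D/4}),\qquad|\xi|_\infty\le R.\tag{5}$$
In particular, for $m=1$ and any probe, $\mathbb E|\nu[ue^{\pm iRy_1}]|$ is negligible, uniformly in $u$.

*Step 4: High frequencies.* Suppose $|\xi_1|\ge R$, and put $\sigma=R/|\xi_1|$. Condition on $V_2,\dots,V_m$ and on $V_1+\sigma G$. Then $V_1=a+\sigma V$, where $a$ is fixed and $V$ is centered and 1-strongly log-concave. By (D), w.o.p. $V$ is a probe, with constants independent of $\sigma\le1$. We take $R$ large enough for these constants too.

Now $\xi\cdot y=\pm R\,V^\top w(z)/\sqrt p$ plus a real function of $z$ that does not depend on $V$. Absorb the phase of that function into $u$, and apply Step 3. This proves (b).

*Step 5: Inversion.* Smooth the indicator of the box at scale $t=p^{-2A-2}$, using a Schwartz kernel with compactly supported Fourier transform. For the smoothed indicator, (c) follows from Fourier inversion, (5), and Markov's inequality applied to the integral in $\xi$ of (b).

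Smoothing has negligible effect outside slabs of width $2\sqrt t$ around the faces. The signed measure on the right of (c) has variation at most $L\sqrt t$ on these slabs. So does the measure on the left, by Esseen's inequality
$$\sup_x\nu(|y_j-x|\le r)\le Cr\int_{-1/r}^{1/r}|\nu[e^{i\xi y_j}]|\,d\xi$$
and (b). This proves (c). $\square$

### 6.2 The posterior of one observation

Fix a bounded number of unit vectors $x_1,\dots,x_k$. Let $Z_1,\dots,Z_n$ be independent copies of $Z$, and let $Y=Z+\sigma G$ with $\sigma=\log^5p$.

Let $\mathcal F_*$ be generated by the labels $\lambda(Z,x_i)$. For $J\subseteq[n]$, let $\mathcal F_J$ be generated by $\mathcal F_*$, $Y$, and the pairs $(Z_j,\lambda(Z,Z_j))$ with $j\in J$. Let $g=g(Z)$ satisfy $|g|\le p^C$. All estimates below are uniform in $g$ and the $x_i$.

**Lemma 4.** *(a) W.o.p.,*
$$\big|\mathbb E[g\mid\mathcal F_\emptyset]-\mathbb E[g\mid\mathcal F_*]\big|\le\frac{\mathbb E[|g|\mid\mathcal F_*]}{\log p}+O(p^{-\infty}).$$
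*(b) Fix $m$ and $A$. Let $J_0,J\subseteq[n]$ be disjoint, with $|J|=m$. With probability at least $1-p^{-A}$,*
$$\mathbb E[g\mid\mathcal F_{J_0\cup J}]=\mathbb E[g\mid\mathcal F_{J_0}]+\sum_{\emptyset\ne U\subseteq J}F^U+O(p^{-A}).$$
*Here $F^U$ is $\mathcal F_{J_0\cup U}$-measurable, and $|F^U|\le Lb^{|U|}\big(\mathbb E[|g|\mid\mathcal F_{J_0}]+p^{-A}\big)$.*

**Proof.** By scaling, assume $|g|\le1$.

(a) Condition on an atom of $\mathcal F_*$ of probability at least $\omega^{1/2}$. The other atoms have negligible total mass. Write $\mathbb E_*$ and $\mathbb P_*$ for the conditional expectation and probability.

For a Borel set $B$, put $\chi(z)=\mathbb P(z+\sigma G\in B)+\omega$. Differentiating the Gaussian kernel gives $|\nabla\log\chi|\le C\sigma^{-1}\log p$. By (F2), $\log\chi(Z)$ is within $C\log^{-2}p$ of a constant outside an event of unconditional probability $\omega$. Therefore
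$$\big|\mathbb E_*[(g-\mathbb E_*g)\mathbf 1_B(Y)]\big|\le C\log^{-2}p\ \mathbb E_*|g|\ \mathbb P_*(Y\in B)+C\omega^{1/2}.$$
Take for $B$ the set where $\pm(\mathbb E_*[g\mid Y]-\mathbb E_*g)$ exceeds $\mathbb E_*|g|/\log p+\omega^{1/4}$. It follows that $\mathbb P_*(Y\in B)\le C\omega^{1/4}$.

(b) *Step 1: A regular reference law.* Condition on $(Z_j)_{j\in J_0}$. The observed labels $l_j$ place $Z$ in a set
$$\mathcal A=\{z:\ l_j\tau|z|\le\sqrt p\,x_j^\top z<(l_j+1)\tau|z|\ \text{ for all }j\},$$
where $x_j$ now runs over all conditioning directions. This set need not be convex. It lies in the convex cone
$$\mathcal C=\{z:\ \text{for some }s>0,\ \ l_j\tau s\le\sqrt p\,x_j^\top z<(l_j+1)\tau s\ \text{ for all }j\}.$$

Each $z$ belongs to at most $p^C$ of these cones. Indeed, each $\lfloor\sqrt p\,x_j^\top z/(\tau s)\rfloor$ is monotone in $s$, and each label has at most $3\sqrt p/\tau$ possible values.

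Let $\nu$ be the posterior of $Z$ given $Y$, conditioned on $\mathcal C$. Summing over label vectors shows that, for every fixed $B$,
$$\mathbb P\big(\nu(\mathcal A)<p^{-B}\big)\le p^{C-B}.$$
The posterior given $\mathcal F_{J_0}$ is $\nu(\cdot\mid\mathcal A)$.

The law $\nu$ is $\sigma^{-2}$-strongly log-concave. Its density is w.o.p. at most $L^p$ by (D), since there are at most $p^{Cn}\le e^p$ label vectors. W.o.p. $\nu(\cdot\mid\mathcal A)$ puts half its mass on $\{||z|-\sqrt p|\le L\}$. When also $\nu(\mathcal A)\ge p^{-B}$, concentration under $\nu$ shows that $\nu$ is regular.

*Step 2: A ratio of expansions.* Use $(Z_j)_{j\in J}$ as probes. They are independent of $Z$ and $\mathcal F_{J_0}$. Outside the $\nu$-negligible set $\{|z|<\sqrt p/2\}$, the new labels say exactly that $y_j\in I_j$. The interval $I_j$ is determined by $Z_j$ and its label.

There are at most $p^C$ such boxes. So, except with probability $p^{C-B}$, the observed one has $\nu(\mathcal A\cap\{y\in\prod I_j\})\ge p^{-2B}$.

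Choose $B$ large in terms of $A$. Apply Lemma 3(c) to $u=\mathbf 1_{\mathcal A}$ and $u=g\mathbf 1_{\mathcal A}$, with an error exponent much larger than $B$. Gaussian tail bounds give $|\int_{I_j}\gamma_j^{(a)}|\le L\int_{I_j}\gamma_j+O(p^{-\infty})$ for fixed $a$. Hence the expansion forces $\prod_j\int_{I_j}\gamma_j\ge p^{-3B}$.

Define a linear functional on polynomials, and a formal series in $t$, by
$$\langle\zeta^\alpha\rangle=\prod_j\frac{\int_{I_j}(-1)^{\alpha_j}\gamma_j^{(\alpha_j)}}{\int_{I_j}\gamma_j},\qquad\mathcal N_u(t)=\big\langle B_u(t\zeta)e^{c(t\zeta)}\big\rangle.$$
We have $|\langle\zeta^\alpha\rangle|\le L$ for $|\alpha|\le D$. The constant term of $\mathcal N_u$ is $\nu[u]$, and its coefficient of $t^j$ is at most $Lp^{-\varepsilon j/3}[u]$ for $j\le D$. Consequently, up to $O(p^{-A})$, the posterior mean $\mathbb E[g\mid\mathcal F_{J_0\cup J}]$ is the degree-$D$ truncation of $\mathcal N_{g\mathbf 1_{\mathcal A}}/\mathcal N_{\mathbf 1_{\mathcal A}}$, evaluated at $t=1$.

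*Step 3: Only connected terms remain.* Divide the numerator and the denominator by $\langle e^c\rangle$. As formal series,
$$\frac{\langle B_ue^c\rangle}{\langle e^c\rangle}=\nu[u]+\sum_{\alpha\ne0}\sum_{r\ge0}\frac1{r!}\sum_{\alpha_1,\dots,\alpha_r}B_{u,\alpha}\,c_{\alpha_1}\cdots c_{\alpha_r}\operatorname{cum}(\zeta^\alpha,\zeta^{\alpha_1},\dots,\zeta^{\alpha_r}),$$
where the joint cumulants are formed from $\langle\cdot\rangle$.

This functional factorizes over coordinates. A cumulant therefore vanishes unless the supports of its multi-indices form a connected hypergraph. If these supports have sizes $s,s_1,\dots,s_r$ and union $U$, connectedness gives $|U|\le s+\sum_i(s_i-1)$. By Lemma 3(a), each such term of degree at most $D$ is bounded by $Lb^{|U|}[u]$. It is also $\mathcal F_{J_0\cup U}$-measurable.

Divide both series by $\nu(\mathcal A)$ and expand the reciprocal of the denominator. Products preserve these bounds, since $b^{|U|+|U'|}\le b^{|U\cup U'|}$. Group the terms by the union of their index sets to obtain $F^U$. Finally, truncate $F^U$ at the stated bound, which changes nothing on the good event. $\square$

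We need two consequences. In them, "negligible" refers to the $L^2$ norm.

**Lemma 5.** *(a) Suppose $\mathbb E[g\mid\mathcal F_*]=0$, and put $F=\mathbb E[g\mid\mathcal F_{[n]}]$. Let $F_{\ge m}$ be its Hoeffding part of order at least $m$ in $Z_1,\dots,Z_n$, with $(Z,Y)$ held fixed. For fixed $m\ge1$,*
$$\|F\|\le\frac{2\|g\|}{\log p}+O(p^{-\infty}),\qquad\|F_{\ge m}\|\le p^{-2\varepsilon m/5}\|g\|+O(p^{-\infty}).$$
*(b) If $\mathcal F_*\subseteq\mathcal G\subseteq\mathcal F_J$ with $|J|$ bounded, then, up to a negligible error,*
$$\big|\mathbb E[g\mid\mathcal G]-\mathbb E[g\mid\mathcal F_*]\big|\le\frac4{\log p}\,\mathbb E[|g|\mid\mathcal G].$$

**Proof.** (a) Add the observations one at a time. By Lemma 4, the initial value of the martingale has norm at most $\|g\|/\log p$, and each increment has norm at most $Lb\|g\|$. These bounds hold up to arbitrarily small powers of $p$. Orthogonality and $nb^2\le p^{-\varepsilon}$ give the first claim.

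Let $\mathbb E_j$ integrate out $Z_j$. Then $\|F_{\ge m}\|^2\le\sum_{|J|=m}\|\prod_{j\in J}(1-\mathbb E_j)F\|^2$. Apply Lemma 4(b) with $J_0=[n]\setminus J$. The product annihilates every term except $F^J$ and the error. The sum is thus at most $L(nb^2)^m\|g\|^2$, up to an arbitrarily small power of $p$.

(b) Lemma 4, applied to $g$ and $|g|$, gives $|\mathbb E[g\mid\mathcal F_J]-\mathbb E[g\mid\mathcal F_*]|\le2\mathbb E[|g|\mid\mathcal F_*]/\log p$ up to a negligible error. Averaging gives the same bound for $\mathcal G$. Applying that bound to $|g|$ shows that $\mathbb E[|g|\mid\mathcal F_*]\le2\mathbb E[|g|\mid\mathcal G]$, again up to a negligible error. $\square$

### 6.3 Proof of Proposition 2

Put $e_k(\psi)=(\sum_{|S|=k}\|\psi_S\|^2)^{1/2}$ and $\Pi_S=\mathbb E[\,\cdot\mid\Lambda_S]$. We first show that, for fixed $k\ge1$ and every polynomially bounded function $\psi$ of the labels,
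$$\Big(\sum_{|S|=k}\|\psi_S-\Pi_S\psi_S\|^2\Big)^{1/2}\le\frac12e_k(\psi)+\sum_{m\ge1}p^{-\varepsilon m/3}e_{k+m}(\psi)+O(p^{-\infty}).\tag{6}$$
Take $S=[k]$, and write $\Pi^i=\mathbb E[\,\cdot\mid Z_{S\setminus\{i\}},\Lambda_S]$.

*Step 1: Forgetting one observation.* Put $r=\psi_S-\Pi^i\psi_S$. Let $\psi^{(U)}$ be $\psi$ with the observations in $U$ replaced by independent copies, and set
$$\partial_S\psi=\sum_{U\subseteq S}(-1)^{|U|}\psi^{(U)}.$$
Then $\mathbb E[\partial_S\psi\mid Z_S]=\psi_S$.

Condition on $Z_{S\setminus\{i\}}$, and apply Lemma 5(a) to $r$ as a function of $Z_i$. The $n$ random vectors of that lemma are the $n-k$ observations outside $S$ and the $k$ copies. Since $\partial_S\psi$ depends on $Z_i$ only through its labels,
$$\|r\|^2=\mathbb E[r\,\partial_S\psi]=\mathbb E[F\,\partial_S\psi].$$

Expand both factors in Hoeffding components with respect to the observations outside $S$. The component of $\partial_S\psi$ indexed by $J$ has norm $2^{k/2}\|\psi_{S\cup J}\|$. So for every fixed $m_0$,
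$$\|r\|\le\frac{C\|\psi_S\|}{\log p}+C\sum_{1\le m<m_0}p^{-2\varepsilon m/5}\Big(\sum_{J\subseteq S^c,\,|J|=m}\|\psi_{S\cup J}\|^2\Big)^{1/2}+Cp^{-2\varepsilon m_0/5}\|\psi\|_\infty+O(p^{-\infty}).\tag{7}$$

*Step 2: Forgetting all of $S$.* Put $u_i=\mathbb E[\psi_S\mid Z_{i+1},\dots,Z_k,\Lambda_S]$, so that $u_0=\psi_S$ and $u_k=\Pi_S\psi_S$. Condition on $Z_{i+1},\dots,Z_k$, and write $u_{i-1}=g_{\Lambda_S}(Z_i)$.

For each of the polynomially many possible arrays $l$, apply Lemma 5(b) to $g_l$. Here $\mathcal F_*$ records the labels of $Z_i$ against $Z_{i+1},\dots,Z_k$. The field $\mathcal G$ also records $Z_1,\dots,Z_{i-1}$ and the labels of $Z_i$ against them.

The array $\Lambda_S$ is $\mathcal G$-measurable, so we may substitute $l=\Lambda_S$. Up to a negligible error, $\Pi^iu_{i-1}$ is then within $4\Pi^i|u_{i-1}|/\log p$ of a function of $(Z_{i+1},\dots,Z_k,\Lambda_S)$. Its orthogonal projection onto such functions is $u_i$. Hence
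$$\|\Pi^iu_{i-1}-u_i\|\le4\|\psi_S\|/\log p+O(p^{-\infty}).$$
We also have
$$\|\psi_S-u_i\|\le\|\psi_S-\Pi^i\psi_S\|+\|\psi_S-u_{i-1}\|+\|\Pi^iu_{i-1}-u_i\|.$$
Iterate over $i$, insert (7), and take the $\ell^2$ norm over $S$. Each set of size $k+m$ is counted $\binom{k+m}k$ times. Since $m_0$ is arbitrary, (6) follows.

*Step 3: Removing the low orders.* Consider the operation
$$\psi\longmapsto\psi-\sum_{|S|=k}\Pi_S\psi_S.$$
It preserves functions of the labels and leaves the components of order above $k$ unchanged. The new component indexed by a $k$-set $S$ is $(\psi_S-\Pi_S\psi_S)_S$. So the new value of $e_k$ is at most the left side of (6).

Repeat the operation $C\log p$ times. Each repetition multiplies the supremum norms of the order-$k$ components by at most $1+2^k$, so all functions remain polynomially bounded.

Do this for $k=k_0,k_0-1,\dots,1$ in turn, and then subtract the mean. For any prescribed $A'$, the result $\tilde\psi$ satisfies
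$$e_k(\tilde\psi)\le2\sum_{m\ge1}p^{-\varepsilon m/3}e_{k+m}(\tilde\psi)+p^{-A'},\qquad1\le k\le k_0.$$
Its components of order above $k_0$ are those of the original $\psi$. Downward induction gives
$$e_k(\tilde\psi)\le Cp^{-\varepsilon(k_0+1-k)/3}\|\psi\|+Cp^{-A'}.$$
Since $\|\psi\|\le p^C$, we can choose $k_0$ and $A'$ so that $\sqrt n\,e_1(\tilde\psi)\le p^{-A}$ and $\|\tilde\psi\|\le2\|\psi\|+p^{-A}$. Then $\Psi=\psi-\tilde\psi$ has the required properties. $\square$

## 7 Proof of Proposition 3

We may take $k\ge2$.

*Step 1: Decay of the harmonics.* The addition formula gives $a_j=\|f_j\|_2^2/\sqrt{N_j}$, with $N_j\ge(p-1)^j/j!$. A harmonic of degree $j$ and unit norm has the form $\langle B,(\sqrt p\,x)^{\otimes j}\rangle$, with $B$ traceless and $|B|\le1$.

By (S2) and Lemma 2, the cumulant tensors of $W$ satisfy $|\kappa_i^\circ|\le(Lp^{(1-\varepsilon)/4})^i$ for all $i\ge1$. The moment–cumulant formula gives
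$$|\langle B,\mathbb EW^{\otimes j}\rangle|\le j!\,(2Lp^{(1-\varepsilon)/4})^j.$$
Also $W=\sqrt p\,Z/|Z|$ except with probability $Ce^{-\sqrt p/C}$. Consequently,
$$a_j\le p^{-\varepsilon j/4},\qquad1\le j\le p^{\varepsilon/20}.\tag{8}$$

*Step 2: Hypercontractivity.* The function $\varphi_j(O)=\langle f_j,f_j\circ O\rangle$ has $L^2$ norm $a_j$, by Schur orthogonality. It is a Laplace eigenfunction on $SO(p)$ with eigenvalue $j(j+p-2)$, in the normalization with Ricci curvature $(p-2)/2$. By (F4), $\|\varphi_j\|_k\le k^{2j}a_j$ for $j\le p-2$. Hölder's inequality gives
$$\Big\|\int\prod_{i=1}^kf_{j_i}(Ox_i)\,dO\Big\|_{L^2(Q)}^2=\int\prod_i\varphi_{j_i}\,dO\le\prod_ik^{2j_i}a_{j_i}.\tag{9}$$
Different multi-indices give orthogonal functions.

Let $F^D$ be the sum of these functions over $0\le j_1,\dots,j_k\le D$. Put $R_0=p^{\varepsilon/100}$ and $M=\lceil R_0^3\rceil$. By (8) and (9),
$$\|F^D\|_{L^2(Q)}\le2,\qquad\|F^M-F^D\|_{L^2(Q)}\le Cp^{-\varepsilon D/8}.\tag{10}$$

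*Step 3: Smoothing a test function.* Let $\pi$ and $\pi_0$ be the densities of $T=(T_{ij})_{i<j\le k}$ under $P$ and $Q$. The density $\pi_0$ is proportional to the Gram determinant raised to the power $(p-k-1)/2$. Let $\chi$ be a radial Schwartz function whose Fourier transform equals one on the unit ball and vanishes outside the ball of radius two. Write $\chi_t$ for its dilation to scale $t$.

By (S3), $\log\pi$ is $p^C$-Lipschitz on $\{|T|\le\sqrt p/4\}$. Moreover $|T|\le L$ w.o.p. Hence $\|\pi-\pi*\chi_t\|_1\le p^{-A}$ for a suitable $t=p^{-C}$.

If $|\xi|\ge R_0$, some coordinate, say $\xi_{12}$, has modulus at least $R_0/k$. Condition on $Z_1+G$. The posterior of $Z_1$ is regular w.o.p., by (D). With probes $Z_2,\dots,Z_k$, we have $T_{1j}=y_j\sqrt p/|Z_j|$ w.o.p. Lemma 3(b) and a change of variables show that $\int_{R_0\le|\xi|\le2/t}|\hat\pi(\xi)|\,d\xi$ is negligible.

Thus $\pi*(\chi_t-\chi_{1/R_0})$ is negligible in $L^\infty$. It is also negligible in $L^1$, since $|T|\le k\sqrt p$ and $\chi$ decays rapidly. For $|g|\le1$ and $\tilde g=g*\chi_{1/R_0}$, we obtain
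$$\mathbb E_Pg=\mathbb E_P\tilde g+O(p^{-A}).$$

*Step 4: Polynomial approximation.* Let $g'$ be the Taylor polynomial of $\tilde g$ at zero of degree $M-1$. Bernstein's inequality gives $|\tilde g-g'|\le C(2R_0|T|)^M/M!$. By (8),
$$\mathbb E_PT_{12}^{2M}\le\Big(\sum_{j=0}^{2M}a_j^2\Big)^{1/2}\big(\mathbb E_QT_{12}^{4M}\big)^{1/2}\le2(4M)^M.$$
Hence $\tilde g-g'$ has $L^2$ norm at most $(CR_0/\sqrt M)^M$ under both $P$ and $Q$, which is negligible.

The polynomial $g'$ is invariant and has degree below $M$ in each observation. So $\mathbb E_Pg'=\mathbb E_Q[F^Mg']$. By (10), for large $D$,
$$\mathbb E_Pg=\mathbb E_Q[F^D\tilde g]+O(p^{-A}).$$

The function $F^D$ is a polynomial in $T$ of bounded degree and bounded $L^2(\pi_0)$ norm, so its coefficients are bounded. Each derivative of $F^D\pi_0$ of fixed order is therefore bounded in $L^1$, uniformly in large $p$. Convolution with $\chi_{1/R_0}$ thus changes $F^D\pi_0$ negligibly, and we may replace $\tilde g$ by $g$. This proves
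$$\|\pi-F^D\pi_0\|_1=O(p^{-A}).$$
Hoeffding projections in $k$ variables are bounded on $L^1$, and $A$ is arbitrary. The first assertion follows.

*Step 5: Comparison with $d$.* For $k=2$ we have $F^D=1+\sum_{j=1}^Da_jH_j$. Therefore
$$d=\sup_t\Big|\sum_{j=1}^Da_j\int_{-\infty}^tH_j\pi_0\Big|+O(p^{-2}).$$
As $p\to\infty$, the $D$ integrals converge uniformly in $t$ to the corresponding Hermite integrals, which are linearly independent. So $\delta\asymp\sum_{j\le D}a_j+p^{-2}$. Summing (9) over positive degrees now gives $\|\bar f_S^D\|_{L^2(Q)}^2\le(C\delta)^{|S|}$. $\square$

## Appendix: Technical results

### A.1 Proof of Lemma 1

Scale $Z$ so that $\mathbb E|Z|^2=p$. By (F1), its Poincaré constant is at most $C$, and
$$\mathbb E|Z-W|^2\le\mathbb E(|Z|-\sqrt p)^2\le C.$$
Conditioning on $|Z|\le p$ preserves log-concavity and has negligible effect, so we assume this bound.

*Step 1: Moments.* W.o.p. $T_{12}$ equals $w(Z_1)^\top w(Z_2)/\sqrt p$, a function with bounded Lipschitz constant. If $d\le2/n$, its median is bounded, so $|T_{12}|\le L$ w.o.p. Integration by parts then gives $a_1+a_2\le L/n$. Thus this bound holds under either hypothesis. It implies (S2), by (1) and $|\mathbb EZ-\mathbb EW|\le C$.

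Suppose that $\operatorname{Cov}Z$ has $r$ eigenvalues below $1/4$. Comparing $Z$ with $W$ on their eigenspace gives $r-L\sqrt{rp/n}\le r/2+C$. Hence $r\le Lp/n$. Let $H$ be the span of the other eigenvectors.

*Step 2: Adding a little noise.* Replace $Z$ by $Z+\eta G$, with $\eta=p^{-C}$. The new covariance determinant is at least $4^{-p}\eta^{2r}\ge C^{-p}$. So (F3) gives (S1), and (S2) persists.

The direction of $z+\eta G$ has density $x\mapsto e^{-|a|^2/2}\,\mathbb Ee^{|G|a^\top x}$, where $a=z/\eta$. For $|z|\le p$, differentiation shows that this density satisfies (S3). Hence so does the mixture $f$.

*Step 3: The effect on the Gram matrix.* Put $\eta'=p^{-10}$, and let $P_H$ be the projection onto $H$. By (F3), adding an independent $\eta'P_HG'$ to an observation costs $O(p^{-8})$ in total variation, with or without the noise $\eta G$. Add it to every observation, and then insert the noises $\eta G$ one at a time.

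Given the other vectors, with span $E$, the Gram matrix depends on the current vector $z$ only through $(P_Ez,|z|^2)$. The $H$-projection of each of the other vectors has a Gaussian component of scale $\eta'$ orthogonal to the projections of the rest. So with probability at least $1-p^{-7}$, we have $|P_Hv|\ge p^{-C}|v|$ on $E$, with $C$ independent of $\eta$.

On this event, and when $|G|\le p$, we can write
$$\eta G=v_1+v_2,\qquad v_1\in H,\qquad v_2\perp E+(H\cap E^\perp),\qquad|v_1|+|v_2|\le p^C\eta.$$
The shift by $v_1$ is absorbed by $G'$, at a cost of at most $|v_1|/\eta'$.

The shift by $v_2$ fixes $P_Ez$. It moves $|z|^2$ by at most $p^C\eta$, by an amount that does not depend on the component of $G'$ in $H\cap E^\perp$. That component contributes to $|z|^2$ a term equal to $\eta'^2$ times a noncentral chi-square variable with at least $p/4$ degrees of freedom. This shift therefore costs at most $p^C\eta/\eta'^2$.

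Taking $\eta$ to be a small enough power of $p$ makes the total cost at most $p^{-5}$. $\square$

### A.2 Proof of Lemma 2

Apply (F2) to $|g|$, and the Poincaré inequality to each component of $g$. This gives $\|g\|_q\le|\mathbb Eg|+Cq\varpi\|\nabla g\|_q$. Iteration proves (2).

Define the Appell tensors $A_j$ by
$$e^{\zeta\cdot v}/\mathbb Ee^{\zeta\cdot V}=\sum_j\langle A_j(v),\zeta^{\otimes j}\rangle.$$
Differentiating the left side $i$ times in $v$ and taking expectations gives $\zeta^{\otimes i}$. So for symmetric $B$, the polynomial $g=\langle B,A_j\rangle$ satisfies $\mathbb E\nabla^ig=B\,\mathbf 1_{\{i=j\}}$. By (2), $\|g(V)\|_q\le(Cq\varpi)^j|B|$. Since $\beta_j(u)=\mathbb E[uA_j(V)]$, Hölder's inequality gives the bound on $\beta_j(u)$.

Finally, let $V^{(a)}$ be the $a$-th coordinate of $V$. For $j\ge2$, differentiating the cumulant generating function shows that the $a$-th slice of $j\kappa_j$ is $\beta_{j-1}(V^{(a)}-\mathbb EV^{(a)})$. Take $q=2$ and sum the squares over $a$. $\square$

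## References

[BDER] S. Bubeck, J. Ding, R. Eldan and M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49 (2016).

[BG] S. Bubeck and S. Ganguly. Entropic CLT and phase transition in high-dimensional Wishart matrices. *Int. Math. Res. Not.* (2018).

[BGL] D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[BKL] P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.

[CPV1] C. Cutting, D. Paindaveine and T. Verdebout. Testing uniformity on high-dimensional spheres against monotone rotationally symmetric alternatives. *Ann. Statist.* 45 (2017).

[CPV2] C. Cutting, D. Paindaveine and T. Verdebout. Testing uniformity on high-dimensional spheres: the non-null behaviour of the Bingham test. *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022).

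[DMSWX] H. Du, C. Mao, N. Sun, Y. Wu and J. Xu. Sharp detection thresholds for random geometric graphs with polynomial average degrees. arXiv:2610.08517. See also arXiv:2607.02013.

[E] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23 (2013).

[H+] J.-T. Hsieh, D. Kane, P. Kothari, J. Li, S. Mohanty and S. Tiegel. Rigorous implications of the low-degree heuristic. arXiv:2601.05850.

[HL] P. Hall and K.-C. Li. On almost linearity of low dimensional projections from high dimensional data. *Ann. Statist.* 21 (1993).

[JL] T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. *J. Theoret. Probab.* 28 (2015).

[JLV] H. Jiang, Y. T. Lee and S. Vempala. A generalized central limit conjecture for convex bodies. In *Geometric Aspects of Functional Analysis*, Springer, 2020.

[JP] T. Jiang and T. Pham. Detecting non-uniform patterns on high-dimensional hyperspheres. arXiv:2506.00444.

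[K] B. Klartag. A central limit theorem for convex sets. *Invent. Math.* 168 (2007).

[KL] B. Klartag and J. Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. *Geom. Funct. Anal.* (2025).

[KWB] D. Kunisky, A. Wein and A. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

[M] D. Mikulincer. A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. arXiv:2002.10846.

[P] T. Pham. Exact detection threshold of the packing test. arXiv:2608.00445.
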